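\documentclass{amsart}
\usepackage{amssymb}

\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\zero{{\mathbf{a}}}
\def\Ecal{{\mathcal{E}}}
\def\Fcal{{\mathcal{F}}}
\def\Ncal{{\mathcal{N}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{notation}{Notation}

\title[Convergence of regenerative processes by compactness]{The weak convergence of regenerative processes from their big excursions: a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Lambert and Simatos showed that a tight sequence of regenerative processes with values in a Polish space converges as soon as the first $\varepsilon$-big excursion converges, jointly with its left endpoint, its length and its size, for a suitable set of $\varepsilon$ accumulating at $0$. We give a short proof, which checks the portmanteau inequality on compact sets and uses no truncation or concatenation of paths. It also shows that two hypotheses are superfluous: the sizes need not converge, and the thresholds $\varepsilon$ may be atoms of the size under the excursion measure. Finally, we state a version for processes that are not regenerative.
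\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the passage from the convergence of excursions to the convergence of whole processes. A process that starts afresh at each visit to a point $a$ is made of its excursions away from $a$, and these are often easier to study than the process itself. When the excursion measure is infinite, one measures each excursion $e$ by a functional $\varphi$, such as its length or its height, and looks only at the $\varepsilon$-big ones, for which $\varphi(e)>\varepsilon$. Lambert and Simatos~\cite[Theorem~1]{LS} proved that the limit of a tight sequence of regenerative processes can be identified from the first $\varepsilon$-big excursion, provided that $\varepsilon$ can be taken arbitrarily small.

Their proof glues the big excursions together into a truncated process. They show that the truncated processes converge in the $J_1$ topology, which requires continuity results for truncation and concatenation maps. They then make this convergence joint in $\varepsilon$ by a thinning argument, and use Skorohod's representation theorem to compare an accumulation point with the candidate limit.

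We avoid all of these steps by regarding the big excursions as a constraint on the path. Fix a compact set $K$ of paths. If a process lies in $K$, then its big excursions can be found, at the right places, in some element of $K$. This is a closed condition on the big excursions, so the portmanteau theorem carries it over to the limit process $X$. If the condition holds for $X$ at every threshold, then by compactness a single element of $K$ contains all the excursions of $X$, and this element can only be $X$. Hence $\limsup_n \P(X_n\in K)\le \P(X\in K)$, which for a tight sequence amounts to weak convergence.

\subsection*{Organization of the paper}
The theorem is stated in Section~\ref{sec:main}, where earlier work is also discussed. The whole proof is in Section~\ref{sec:proof}. The last two sections are complements: Section~\ref{sec:initial} deals with the initial condition and Section~\ref{sec:general} with processes that are not regenerative.

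\section{Main result}\label{sec:main}

\subsection{Main result}

The setting is that of~\cite{LS}. Fix a Polish space $V$ and a point $a\in V$. We write $D$ for the Polish space of c\`adl\`ag paths $[0,\infty)\to V$ with the $J_1$ topology, $\zero$ for the constant path equal to $a$, and
\[ \theta_t f=f(t+\,\cdot\,), \qquad T(f)=\inf\{t>0: f(t)=a\}\in[0,\infty]. \]
The set $\Ecal$ of \emph{excursions} consists of the paths $e\in D$ that equal $a$ on $[T(e),\infty)$.

For $f\in D$, each connected component of $\{t: f(t)\ne a\}$ is an interval $(g,d)$ or $[g,d)$ with $g<d\le\infty$, and $f(d)=a$ if $d$ is finite. The corresponding excursion of $f$ is the path $e$ given by $e(s)=f(g+s)$ for $s<d-g$ and $e(s)=a$ afterwards. It has \emph{endpoints} $g$ and $d$, \emph{length} $T(e)=d-g$, and \emph{open interval} $(g,d)$.

The \emph{size} of excursions is a measurable map $\varphi:\Ecal\to[0,\infty]$ that vanishes at $\zero$ and nowhere else, and $e$ is \emph{$\varepsilon$-big} if $\varphi(e)>\varepsilon$. Let $D_\varphi$ be the set of paths in which, for each $\varepsilon>0$, only finitely many $\varepsilon$-big excursions begin in any bounded time interval. For $f\in D_\varphi$, denote by $e_\varepsilon(f)$ the first $\varepsilon$-big excursion and by $g_\varepsilon(f)$ its left endpoint, with $e_\varepsilon(f)=\zero$ and $g_\varepsilon(f)=\infty$ if there is none. Put
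\[ \pi_\varepsilon(f)=\big(g_\varepsilon(f),\,e_\varepsilon(f),\,T(e_\varepsilon(f))\big)\in W:=[0,\infty]\times D\times[0,\infty]. \]
Product spaces carry the product topology.

Let $Z$ be a c\`adl\`ag process and $\Fcal$ its natural filtration, with the usual augmentation as in~\cite[Chapter~22]{Kal}. Then $Z$ is \emph{regenerative} if there is a law $P_a$ such that, for all stopping times $\tau$,
\begin{equation}\label{eq:reg}
\P(\theta_\tau Z\in\,\cdot\mid\Fcal_\tau)=P_a \quad\text{almost surely on }\{\tau<\infty,\ Z(\tau)=a\}.
\end{equation}
If $Z(0)=a$, then $P_a$ is the law of $Z$.

\begin{notation}
Until the end of Section~\ref{sec:proof}, $X_n$ and $X$ are regenerative processes started at $a$, with paths almost surely in $D_\varphi$, and the excursion measure $\Ncal$ of $X$ is infinite.
\end{notation}

The convention that the processes start at $a$ is implicit in~\cite{LS}, where it is used at the beginning of the proof. We show in Section~\ref{sec:initial} that the statement is false without it for $X$, and that it can be dropped for $X_n$.

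\begin{theorem}\label{thm:main}
Let $C\subset(0,\infty)$ have $0$ in its closure. If $(X_n)$ is tight and
\begin{equation}\label{eq:cond}
\pi_\varepsilon(X_n)\Rightarrow\pi_\varepsilon(X)\quad\text{for every }\varepsilon\in C,
\end{equation}
then $X_n\Rightarrow X$.
\end{theorem}

Theorem~1 of~\cite{LS} has the same conclusion under two further hypotheses: for each $\varepsilon\in C$, one has $\Ncal(\varphi=\varepsilon)=0$, and~\eqref{eq:cond} holds jointly with $\varphi(e_\varepsilon(X_n))\Rightarrow\varphi(e_\varepsilon(X))$. It is therefore contained in Theorem~\ref{thm:main}. In particular, these two hypotheses are exceptions to the comment on sharpness made after that theorem. Removing the second one is useful in practice, since~\cite[Section~4.1]{LS} points out the lack of a general method for checking it.

\subsection{Earlier work}

We know of no proof of the theorem of Lambert and Simatos in its full generality other than theirs. A special case, with continuous limits and excursions measured by their length, was obtained by Lambert, Simatos and Zwart~\cite{LSZ} for the study of the Processor-Sharing queue. Yano~\cite{Yano} proved a different criterion in $\R^d$, which does not assume tightness but requires a coupling of the excursion measures; its proof constructs the time changes explicitly. Mijatovi\'c and Uribe Bravo~\cite{MU} treat the related question of the convergence of local times.

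Two ingredients of our proof come from~\cite{LS}: the i.i.d.\ sequence of big excursions, and the identification of c\`adl\`ag paths on a dense set of times. The way we use compact sets is familiar from other subjects. Proving an upper bound on compact sets and extending it by tightness is routine in large deviations, and our passage to the limit in $\varepsilon$ resembles the Dawson--G\"artner argument for projective limits~\cite[Lemma~1.2.18 and Theorem~4.6.1]{DZ}. The first inequality in~\eqref{eq:step1} is an instance of the easy half of Artstein's inequality for selections of random sets~\cite{Art}. None of these results is invoked below.

\section{Proof}\label{sec:proof}

\subsection{Standard facts}

The only property of the $J_1$ topology that we need is the following:
\begin{equation}\label{eq:J1}
\text{if $f_n\to f$, $t_n\to t$ and $f$ is continuous at $t$, then $f_n(t_n)\to f(t)$.}
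\end{equation}
Indeed, $f_n\circ\lambda_n\to f$ locally uniformly for some increasing bijections $\lambda_n$ of $[0,\infty)$ that tend uniformly to the identity, and $\lambda_n^{-1}(t_n)\to t$.

We use two textbook results on weak convergence in separable metric spaces. By the portmanteau theorem~\cite[Theorem~2.1]{Bil}, $Y_n\Rightarrow Y$ if and only if $\limsup_n\P(Y_n\in F)\le\P(Y\in F)$ for all closed $F$. Moreover, random sequences with independent terms converge weakly as soon as each term does~\cite[Theorem~4.29]{Kal}.

Lastly, as in~\cite{LS}, we use that $\Ncal$ being infinite implies that
\begin{equation}\label{eq:dense}
\text{almost surely, the open excursion intervals of $X$ have a dense union in $[0,\infty)$.}
\end{equation}
This is classical~\cite[Chapter~22]{Kal}: these intervals are the ones jumped over by the inverse local time, a possibly killed subordinator whose jump times are dense because its L\'evy measure $\Ncal(T\in\,\cdot\,)$ is infinite.

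\subsection{Paths and pieces}

We think of $w=(g,e,\ell)\in W$ as a piece of path, and say that $f\in D$ \emph{matches} $w$ if
\[ f(t)=e(t-g)\quad\text{whenever } g<t<g+\ell. \]
The condition is empty when $g=\infty$.

\begin{lemma}[Matching is a closed relation]\label{lemma:closed}
If $f_n\to f$ in $D$, $w_n\to w$ in $W$ and $f_n$ matches $w_n$ for every $n$, then $f$ matches $w$.
\end{lemma}

\begin{proof}
Write $w_n=(g_n,e_n,\ell_n)$ and $w=(g,e,\ell)$. Let $t\in(g,g+\ell)$ be such that $f$ is continuous at $t$ and $e$ is continuous at $t-g$. For large $n$ we have $g_n<t<g_n+\ell_n$, so~\eqref{eq:J1} gives
\[ f(t)=\lim_n f_n(t)=\lim_n e_n(t-g_n)=e(t-g). \]
Only countably many $t\in(g,g+\ell)$ have been excluded, and right-continuity extends the equality to them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

We first list the big excursions. Let $Z$ be one of the processes $X_n$ or $X$, and let $Z^1,Z^2,\ldots$ be i.i.d.\ copies of $Z$, independent of $Z$. They serve only to fill the list when $Z$ has finitely many big excursions. Given $\varepsilon>0$, set $d_0=0$ and, for $k\ge1$,
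\[
(\gamma_k,e_k,\ell_k)=\begin{cases}\pi_\varepsilon(\theta_{d_{k-1}}Z)&\text{if }d_{k-1}<\infty,\\ \pi_\varepsilon(Z^k)&\text{otherwise,}\end{cases}
\qquad g_k=d_{k-1}+\gamma_k,\qquad d_k=g_k+\ell_k.
\]
Define $L_\varepsilon(Z)=((g_k,e_k,\ell_k),k\ge1)\in W^\infty$. Since $Z\in D_\varphi$, the terms with $g_k<\infty$ are exactly the $\varepsilon$-big excursions of $Z$, with their left endpoints and lengths. Thus a path matches all the terms of $L_\varepsilon(Z)$ if and only if it agrees with $Z$ on the open interval of every $\varepsilon$-big excursion of $Z$.

\begin{lemma}[Convergence of the lists]\label{lemma:list}
For $\varepsilon\in C$, we have $L_\varepsilon(X_n)\Rightarrow L_\varepsilon(X)$.
\end{lemma}

\begin{proof}
For $k\ge1$, $d_k$ is the time at which the $k$th big excursion of $Z$ is completed, and is infinite if this never happens. It is a stopping time. On $\{d_k<\infty\}$, we have $Z(d_k)=a$ and the first $k$ triples $(\gamma_i,e_i,\ell_i)$ are determined by the path up to time $d_k$. Hence, given the first $k$ triples, the next one has the law of $\pi_\varepsilon(Z)$: this follows from~\eqref{eq:reg} on $\{d_k<\infty\}$, and from the independence of $Z^{k+1}$ on $\{d_k=\infty\}$. The triples are therefore i.i.d.\ with this law, and by~\eqref{eq:cond} the sequence of triples of $X_n$ converges weakly to that of $X$. The list is a continuous function of this sequence, because $g_k=\gamma_k+\sum_{i<k}(\gamma_i+\ell_i)$ and addition is continuous on $[0,\infty]$.
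\end{proof}

We can now prove the theorem. In the first two steps, $K$ is a compact subset of $D$.

\medskip
\noindent\textit{Step~$1$.} Let
\[ K^*=\big\{(w_k)\in W^\infty:\ \text{some $f\in K$ matches $w_k$ for all $k$}\big\}. \]
This set is closed. Indeed, if elements of $K^*$ converge to $(w_k)$, the associated paths have an accumulation point in $K$, which matches every $w_k$ by Lemma~\ref{lemma:closed}. As $X_n$ matches all the terms of its own list, Lemma~\ref{lemma:list} and the portmanteau theorem give, for $\varepsilon\in C$,
\begin{equation}\label{eq:step1}
\limsup_{n}\P(X_n\in K)\le\limsup_n\P\big(L_\varepsilon(X_n)\in K^*\big)\le\P(A_\varepsilon),
\end{equation}
where $A_\varepsilon=\{L_\varepsilon(X)\in K^*\}$ is the event that some $f\in K$ agrees with $X$ on the open interval of every $\varepsilon$-big excursion of $X$.

\medskip
\noindent\textit{Step~$2$.} Take $\varepsilon_j\downarrow0$ in $C$, so that the events $A_{\varepsilon_j}$ decrease. Fix an outcome in their intersection for which the density in~\eqref{eq:dense} holds. For each $j$ choose $f_j\in K$ as in the definition of $A_{\varepsilon_j}$, and let $f\in K$ be an accumulation point of $(f_j)$. Any given excursion of $X$ has positive size, so $f_j$ agrees with $X$ on its open interval for all large $j$. By Lemma~\ref{lemma:closed}, applied with a constant sequence of pieces, so does $f$. The right-continuous paths $f$ and $X$ then agree on a dense set, whence $X=f\in K$. This shows that $\lim_j\P(A_{\varepsilon_j})\le\P(X\in K)$, and with~\eqref{eq:step1} we get
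\begin{equation}\label{eq:compact}
\limsup_n\P(X_n\in K)\le\P(X\in K).
\end{equation}

\medskip
\noindent\textit{Step~$3$.} Let $F\subset D$ be closed and $\eta>0$. By tightness there is a compact set $K$ with $\P(X_n\notin K)\le\eta$ for all $n$. Applying~\eqref{eq:compact} to the compact set $F\cap K$ yields
\[ \limsup_n\P(X_n\in F)\le\P(X\in F\cap K)+\eta\le\P(X\in F)+\eta. \]
Since $\eta$ is arbitrary, $X_n\Rightarrow X$ by the portmanteau theorem. \qed

\section{The initial condition in Theorem~\ref{thm:main}}\label{sec:initial}

If $X$ is allowed to start away from $a$, then both Theorem~\ref{thm:main} and the statement in~\cite{LS} fail. Take $V=\R$, $a=0$, $\varphi=T$, $C=(0,1)$ and a Brownian motion $B$. Let $X$ and $X_n$ equal $1$ on $[0,1)$, and set $X(1+t)=B(t)$ and $X_n(1+t)=2B(t)$ for $t\ge0$. These processes satisfy~\eqref{eq:reg}, and for $\varepsilon\in C$ they all have the same first big excursion, namely the initial one. Yet $X_n$ does not converge to $X$.

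On the other hand, if $X(0)=a$, then the $X_n$ may start anywhere. To see this, let $P_a^n$ be the law associated with $X_n$ by~\eqref{eq:reg} and let $\sigma_n=\inf\{t\ge0:X_n(t)=a\}$. As $\Ncal$ is infinite, $X$ has no first excursion, so almost surely $g_\delta(X)>0$ for all $\delta>0$. Also, $g_\delta(X)\to0$ as $\delta\to0$ by~\eqref{eq:dense}. Since $\sigma_n\le g_\delta(X_n)$ whenever $g_\delta(X_n)>0$, condition~\eqref{eq:cond} implies that $\P(g_\delta(X_n)=0)\to0$ for $\delta\in C$ and that $\sigma_n\to0$ in probability.

Now fix $\varepsilon\in C$. With probability tending to one, $\pi_\varepsilon(X_n)$ is obtained from $\pi_\varepsilon(\theta_{\sigma_n}X_n)$ by adding $\sigma_n$ to the first coordinate. Therefore the law of $\pi_\varepsilon$ under $P^n_a$ also converges to that of $\pi_\varepsilon(X)$. If the auxiliary processes $Z^k$ are drawn from $P_a^n$, the triples in Lemma~\ref{lemma:list} are still independent and each of them converges. The lemma thus remains true, and Steps~$1$ to~$3$ are unchanged.

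\section{Generalization of Theorem~\ref{thm:main}}\label{sec:general}

Regeneration served only to obtain Lemma~\ref{lemma:list} and~\eqref{eq:dense}, and the pieces never had to be excursions. The same argument therefore gives the following result, in which $X_n$ and $X$ are arbitrary random elements of $D$.

\begin{theorem}\label{thm:general}
Assume that $(X_n)$ is tight. Suppose that for each $j\ge1$ there are random elements $L^j_n$ and $L^j$ of $W^\infty$, defined on the same probability spaces as $X_n$ and $X$ respectively, such that:
\begin{enumerate}
\item almost surely, $X_n$ matches every term of $L^j_n$ and $X$ matches every term of $L^j$;
\item $L^j_n\Rightarrow L^j$ as $n\to\infty$;
\item almost surely, the sets $U_j=\bigcup_{(g,e,\ell)\in L^j}(g,g+\ell)$ increase with $j$ and have a dense union in $[0,\infty)$.
\end{enumerate}
Then $X_n\Rightarrow X$.
\end{theorem}

\begin{proof}
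Let $K$ be compact. As in Step~$1$, $\limsup_n\P(X_n\in K)\le\P(A_j)$, where $A_j=\{L^j\in K^*\}$ is the event that some $f_j\in K$ agrees with $X$ on $U_j$. These events decrease. On their intersection, $f_j$ matches every term of $L^i$ for $j\ge i$, so an accumulation point $f\in K$ of $(f_j)$ agrees with $X$ on every $U_i$ by Lemma~\ref{lemma:closed}. Hence $X=f\in K$. This proves~\eqref{eq:compact}, and Step~$3$ concludes.
\end{proof}

For the concatenations of i.i.d.\ motifs considered in~\cite[Section~5]{LS}, the natural choice of $L^j$ is the list of $\varepsilon_j$-big motifs, with their starting times and lifetimes.

\begin{thebibliography}{9}

\bibitem{Art}
Z.~Artstein.
Distributions of random sets and random selections.
\emph{Israel J. Math.}, 46:313--324, 1983.

\bibitem{Bil}
P.~Billingsley.
\emph{Convergence of Probability Measures}.
Wiley, New York, second edition, 1999.

\bibitem{DZ}
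A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}.
Springer, New York, second edition, 1998.

\bibitem{Kal}
O.~Kallenberg.
\emph{Foundations of Modern Probability}.
Springer, New York, second edition, 2002.

\bibitem{LS}
A.~Lambert and F.~Simatos.
The weak convergence of regenerative processes using some excursion path decompositions.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50(2):492--511, 2014.
References are to the version arXiv:1202.2878.

\bibitem{LSZ}
A.~Lambert, F.~Simatos and B.~Zwart.
Scaling limits via excursion theory: interplay between Crump--Mode--Jagers branching processes and processor-sharing queues.
\emph{Ann. Appl. Probab.}, 23(6):2357--2381, 2013.

\bibitem{MU}
A.~Mijatovi\'c and G.~Uribe Bravo.
Invariance principles for local times in regenerative settings.
arXiv:1910.09501, 2019.

\bibitem{Yano}
K.~Yano.
Functional limit theorems for processes pieced together from excursions.
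arXiv:1309.2652, 2013.

\end{thebibliography}

\end{document}
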